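\documentclass[nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Null Energy Condition and Dark Energy Models beyond Homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Null Energy Condition (NEC) constrains only the total stress tensor, so it leaves room for dark energy with $w_{de}<-1$. It has been argued from homogeneous examples that such a phase must be short. We replace this rule by a criterion derived from the full Einstein equations, with no symmetry assumed. It applies to irrotational dust and any number of ordinary and ghost scalar fields approaching a de Sitter attractor with generic masses. A Phantom heavier than $3H/2$ can stay phantom forever while the NEC holds at every point, for an open set of initial data. A lighter ghost must be shielded by still lighter ordinary fields. One such field is enough for generic homogeneous solutions, but we prove that exactly four are needed for generic inhomogeneous ones. With one, two or three, the NEC generically fails at late times if and only if their amplitudes have a common zero. We also show that the Quintom model with a modified Dirac-Born-Infeld (DBI) lagrangian has no shielding mode at any generic de Sitter attractor.
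\end{abstract}

\maketitle

\section{Introduction}

Energy conditions turn the Einstein equations into inequalities on the geometry, and the singularity and area theorems depend on them \cite{HE}. The Null Energy Condition (NEC) asks that
\begin{equation}
T_{\mu\nu}\ell^\mu\ell^\nu\ge0
\end{equation}
at every point and for every null vector $\ell$. For a flat Friedmann-Robertson-Walker (FRW) universe with dust and dark energy it reduces to $w_{de}\Omega_{de}\ge-1$, which is weaker than $w_{de}\ge-1$.

Qiu, Cai and Zhang \cite{QCZ} concluded from this inequality that the NEC forbids $w_{de}<-1$ forever, as in the Phantom model, but permits it for a short time. They supported the second statement with numerical FRW solutions of three kinds of Quintom model; see also the review \cite{review}. The question has returned with the DESI data \cite{DESI}. Caldwell and Linder \cite{CL} charted the total NEC, past and future, in the $w_0$--$w_a$ plane, and Refs.~\cite{Mishra,Akarsu} discuss it for other effective descriptions.

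These analyses concern the homogeneous background. Sawicki and Vikman \cite{SV} observed that perturbations can violate the NEC when the background nearly saturates it. A universe approaching de Sitter space saturates it asymptotically. The sign of $T_{\mu\nu}\ell^\mu\ell^\nu$ is then fixed by small decaying terms, and there is no reason to expect the background to predict it.

In this paper we determine that sign for nonlinear solutions without symmetry. Theorem~\ref{main} gives the late-time criterion and shows that four light ordinary fields are needed to hide a light ghost generically. Theorem~\ref{all} gives open sets of solutions obeying the NEC at all future times. These include transient phantom phases, which proves the scenario of \cite{QCZ} beyond homogeneity, and eternal ones, which disproves the exclusion stated there. To our knowledge both theorems are new.

The methods have known sources. It is familiar that a homogeneous Phantom settles at a maximum of its potential \cite{CHT,SSD}. Future stability without symmetry was proved for an ordinary scalar field in \cite{Ringstrom} and for dust with a cosmological constant in \cite{HS}. We need both kinds of matter together with ghosts, so we prove the required estimates. For this we use a frame reduction of the type in \cite{ERW,FS} and the interpolation method of \cite{FRS}. Our counting of zeros is analogous to that for topological defects \cite{Kibble}.

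Section II treats a phenomenological equation of state (EoS), the multi-field model and the DBI model in turn. Section III contains our conclusions.

\section{Null Energy Condition and Inhomogeneous Quintom Dark Energy}

Quintom models \cite{FWZ} let $w_{de}$ cross $-1$, most simply by combining ordinary and ghost scalars; see \cite{GT} for a recent study. We treat them as classical field theories. The signature is $(-,+,+,+)$ and the reduced Planck mass is $1$.

\subsection{A phenomenological EoS}

An elementary calculation shows what to look for. In FRW write $\rho_{de}+p_{de}=-f(a)\rho_m$. The NEC is $f\le1$, the phantom regime is $f>0$, and energy conservation gives
\begin{equation}
\rho_{de}(a)=\rho_{de0}+3\rho_{m0}\int_1^a f(a')\,a'^{-4}\,da' .
\end{equation}
Every function with $0<f\le1$ thus describes an eternal phantom obeying the NEC. Constant $f$ amounts to misassigning part of the matter, as discussed in \cite{CL}. So the NEC does not limit the duration of the phase. It requires the negative part of $\rho_{de}+p_{de}$ to decay at least as fast as the matter density. We now ask when field equations enforce this at every point.

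\subsection{The multi-scalar-field Quintom model}

\subsubsection{The model and the criterion}

We couple Einstein gravity to irrotational dust of density $\rho>0$ and to $N$ scalars with
\begin{equation}\label{lag}
{\cal L}_{de}=-\tfrac12G_{AB}(\phi)\,\partial_\mu\phi^A\partial^\mu\phi^B-V(\phi).
\end{equation}
Here $G$ and $V$ are smooth, and $G$ is nondegenerate of any signature. The dust interacts only gravitationally. Space is a closed oriented three-manifold $\Sigma$. In the rest frame of the dust the metric is $-dt^2+g_t$. Every null vector is a multiple of $\ell=\partial_t+n$ with $n$ a unit spatial vector, and
\begin{equation}\label{Tll}
T(\ell,\ell)=\rho+G(\ell\phi,\ell\phi).
\end{equation}
The average of the last term over $n$ is $\rho_{de}+p_{de}$, with $p_{de}$ the mean pressure. This defines $w_{de}$ at each point.

Let $\phi=0$ be a critical point of $V$ with $V(0)=3H_*^2>0$, and choose the unit of length so that $H_*=1$. Let $\mu_j$ be the eigenvalues of the mass matrix $G^{-1}V''$ at $\phi=0$. They can be complex when $G$ is indefinite. Homogeneous linear modes behave as $e^{-\Delta_jt}$ and $e^{-(3-\Delta_j)t}$, where
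\begin{equation}
\Delta_j=\tfrac32-\sqrt{\tfrac94-\mu_j},\qquad \re\Delta_j\le\tfrac32 .
\end{equation}
A mode is \emph{heavy} if $\mu_j$ is real and exceeds $9/4$, so that $\re\Delta_j=3/2$. It is \emph{light} if $\re\Delta_j<3/2$. We assume the following.
\begin{itemize}
\item[(H1)] The mass matrix is diagonalizable, $\mu_j\ne9/4$, and $\re\Delta_j>0$ for all $j$.
\item[(H2)] The light $\Delta_j$ have distinct real parts, apart from complex conjugate pairs. None of the $2N$ numbers $\Delta_j$, $3-\Delta_j$ is a sum of two or more of them, repetitions allowed.
\end{itemize}
The condition $\re\Delta_j>0$ says that the point is an attractor. The others are generic, and (H2) is automatic if all modes are heavy.

Choose eigenvectors with $G(v_i,v_j)=\eta_j\delta_{ij}$, extending $G$ bilinearly. For real $\mu_j$ we take $v_j$ real and call the mode \emph{ordinary} if $\eta_j=1$ and a \emph{ghost} if $\eta_j=-1$. For a nonreal pair we take conjugate vectors with $\eta_j=1$.

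Order the modes by increasing $\re\Delta_j$. A mode is \emph{dangerous} if it is a light ghost or has nonreal $\mu_j$. The light modes preceding the first dangerous one are the \emph{shielding} modes. If no mode is dangerous, all light modes are shielding. Let $k$ be the number of shielding modes.

Below we define an open set ${\cal B}$ of smooth initial data whose solutions exist for all $t\ge0$ and approach the attractor. It contains every flat FRW solution that approaches it. The topology on data is the $C^\infty$ topology. For data in ${\cal B}$ the density behaves as $\rho_\infty(x)e^{-3t}$ with $\rho_\infty>0$. Each mode has a smooth amplitude $A_j(x)$, the coefficient of $e^{-\Delta_jt}$, defined in Eq.~(\ref{amp}). Put
\begin{equation}
A_S=(A_1,\dots,A_k),\qquad Z=\{x\in\Sigma: A_S(x)=0\},
\end{equation}
with $Z=\Sigma$ if $k=0$. With $\zeta_j=\Delta_jA_je^{-it\im\Delta_j}$, define
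\begin{equation}\label{Q}
Q(t,x)=\begin{cases}
\rho_\infty+4\sum_{j\ {\rm heavy}}\eta_j(\re\zeta_j)^2&\text{if no mode is dangerous},\\
-\zeta_{k+1}^2&\text{if mode $k+1$ is a light ghost},\\
2\re(\zeta_{k+1}^2)&\text{if $\mu_{k+1}$ is nonreal},
\end{cases}
\end{equation}
and let $\nu(x)=\inf_tQ(t,x)$. The function $\nu$ is continuous. In the last two cases it is a negative multiple of $|A_{k+1}|^2$. In the first case, if the frequencies $\im\Delta_j$ of the heavy modes are rationally independent,
\begin{equation}\label{nuheavy}
\nu=\rho_\infty-4\sum_{j\ {\rm heavy\ ghost}}\mu_j|A_j|^2 .
\end{equation}

\begin{theorem}\label{main}
Assume (H1) and (H2), and consider data in ${\cal B}$.
\begin{itemize}
\item[(i)] If $\nu>0$ on $Z$, in particular if $Z$ is empty, then $T(\ell,\ell)>0$ everywhere for all $t$ beyond some $t_0$. The hypothesis is an open condition, and one $t_0$ works for all nearby data.
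\item[(ii)] Suppose $\nu(x_0)<0$ for some $x_0\in Z$, and either $k\le3$ or $dA_S(x_0)$ has rank at most two. Then the NEC is violated at arbitrarily late times.
\item[(iii)] If $k\ge4$, then $Z$ is empty on an open dense subset of ${\cal B}$. Among flat FRW data, $Z$ is empty on an open dense subset as soon as $k\ge1$.
\item[(iv)] Suppose there is a dangerous mode and $k\le3$. On an open dense subset of ${\cal B}$, the NEC holds at all late times if and only if $Z$ is empty. For $k=0$ it therefore fails generically. For $k=1,2,3$ each outcome occurs on a nonempty open set.
\end{itemize}
\end{theorem}

\subsubsection{Evolution without symmetry}

Fix a global frame $Y_i$ on $\Sigma$, and use it to define all norms. Let $K=\frac12\partial_tg$ and $\theta=\tr K$. Let $E_a=E_a^iY_i$ be an oriented orthonormal frame, parallel along the dust. Define
\[
g(\nabla_{E_a}E_b,E_c)=\gamma_{abc}=\epsilon_{bcd}\,\omega_{ad},\qquad \pi=\dot\phi,\qquad \chi_a=E_a\phi .
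\]
With $\Gamma$ the Christoffel symbols of $G$, the evolution equations are
\begin{align}
\dot E_a^i&=-K_{ab}E_b^i,\qquad \dot\rho=-\theta\rho,\qquad \dot\phi=\pi,\qquad \dot\chi_a=E_a\pi-K_{ab}\chi_b,\label{e1}\\
\dot\pi&=E_a\chi_a-\gamma_{aab}\chi_b-\theta\pi-\Gamma(\pi,\pi)+\Gamma(\chi_a,\chi_a)-G^{-1}V',\label{e2}\\
\dot K_{ab}&=-\theta K_{ab}-{}^{(3)}\!R_{ab}+G(\chi_a,\chi_b)+(V+\tfrac12\rho)\delta_{ab},\label{e3}\\
\dot\omega_{ad}&=\epsilon_{dbc}\nabla_bK_{ac}-K_{ab}\omega_{bd}.\label{e4}
\end{align}
The constraints are
\begin{align}
{}^{(3)}\!R+\theta^2-|K|^2&=2\rho+2V+G(\pi,\pi)+G(\chi_a,\chi_a),\label{ham}\\
\nabla_bK_{ab}-\nabla_a\theta&=G(\pi,\chi_a).\label{mom}
\end{align}
Collect the unknowns as $U=(E,K-I,\omega,\rho,\phi,\pi,\chi)$. The de Sitter limit is $U=0$. Note that $E$ is small once the universe has expanded enough.

Smooth data satisfying the constraints have a unique local development, by the standard argument for dust \cite{FB}. In harmonic coordinates one differentiates the Einstein equations along the dust flow and uses the continuity equation. This gives a Leray hyperbolic system with the metric and $\phi$ in $H^{p+2}$, the velocity in $H^{p+1}$, and $\rho$ in $H^p$. The scalars only add wave equations. Neither the signature of $G$ nor the sign of $\rho$ enters the principal part.

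\begin{lemma}\label{decay}
There are $s\in\mathbb N$ and $\varepsilon_0,\delta,C>0$ with the following property. If smooth data, with $\rho$ of any sign, obey $\|U(0)\|_{H^s}\le\varepsilon\le\varepsilon_0$, then the solution exists for all $t\ge0$ and
\begin{equation}
\|U(t)\|_{C^4}\le C\varepsilon e^{-\delta t}.
\end{equation}
Every higher $C^p$ norm is also $O(e^{-\delta t})$. The same holds for families of data parametrized by a torus $\mathbb T^N$, with all norms taken on $\Sigma\times\mathbb T^N$.
\end{lemma}

\begin{proof}
We use two forms of the equations. First, in (\ref{e1})--(\ref{e4}) every spatial derivative is multiplied by $E$. Hence
\begin{equation}\label{formD}
\dot U=LU+O(|U|\,\|U\|_{C^1})
\end{equation}
pointwise, with a constant matrix $L$. This matrix is block triangular. Its eigenvalues are $-1$ for $E,\omega,\chi$; $-3$ for $\rho$; $-3$ and $-6$ for $K-I$; and $-\Delta_j$, $\Delta_j-3$ for $(\phi,\pi)$. Choose $\delta>0$ so that all have real part less than $-3\delta$.

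For the second form, put $(\curl M)_{ab}=\epsilon_{acd}E_cM_{db}$. Write $\simeq$ for equality up to smooth functions of $U$ that vanish at $U=0$. The definition of curvature gives
\[
{}^{(3)}\!R_{ab}\simeq(\curl\omega)_{ab}-\delta_{ab}\tr\curl\omega .
\]
So (\ref{ham}) gives $\tr\curl\omega\simeq0$. Equation (\ref{e4}) gives $\dot\omega_{ad}\simeq(\curl K)_{da}$. The antisymmetric part of $\curl K$ is dual to $E_bK_{ab}-E_a\theta$, which is $\simeq0$ by (\ref{mom}). Therefore
\begin{equation}\label{formS}
\dot K\simeq-\curl\omega,\qquad\dot\omega\simeq\curl K,\qquad\dot\pi\simeq E_a\chi_a,\qquad\dot\chi_a\simeq E_a\pi ,
\end{equation}
and the remaining equations contain no spatial derivatives. This system is symmetric hyperbolic, and its principal coefficients are linear in $E$.

The standard commutator and Moser estimates \cite{Taylor} now give, for bounded $U$,
\begin{equation}\label{energy}
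\frac{d}{dt}\|U\|_{H^p}\le\big(C_0+C_p\|U\|_{C^1}\big)\|U\|_{H^p}.
\end{equation}
The constant $C_0$ comes from the linear undifferentiated terms. These have constant coefficients, so $C_0$ does not depend on $p$.

Suppose $\|U\|_{C^1}\le\sqrt\varepsilon$ on a time interval starting at $0$. For small $\varepsilon$, Eqs.~(\ref{formD}) and (\ref{energy}) give
\[
\|U\|_{C^0}\le C\varepsilon e^{-2\delta t},\qquad\|U\|_{H^s}\le\varepsilon e^{(C_0+1)t}.
\]
Sobolev embedding and interpolation give $\|U\|_{C^4}\le C\|U\|_{C^0}^{1-\kappa}\|U\|_{H^s}^{\kappa}$, where $\kappa\to0$ as $s\to\infty$. Fix $s$ so that $(C_0+1)\kappa-2\delta(1-\kappa)\le-\delta$, and then take $\varepsilon_0$ small. We obtain $\|U\|_{C^4}\le C\varepsilon e^{-\delta t}$, which improves the supposition.

By (\ref{energy}) no Sobolev norm blows up in finite time, and by (\ref{e1}) the frame stays invertible. Local existence therefore continues the solution for all $t\ge0$. Since $\|U\|_{C^1}$ is integrable in time, every $H^p$ norm is $O(e^{C_0t})$. Interpolating again gives the decay of all $C^p$ norms.

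For a family, regard the parameters as extra spatial coordinates whose derivatives do not occur in the equations. The argument is unchanged.
\end{proof}

We define ${\cal B}$ as the set of data with $\rho>0$ whose development reaches $\|U\|_{H^s}<\varepsilon_0$ at some time, for some choice of initial frame. Solutions of (\ref{formS}) depend continuously on their data over finite time intervals, so ${\cal B}$ is open. These spacetimes are future causally geodesically complete. Indeed $K$ is eventually positive, so the energy of a causal geodesic eventually stops increasing.

\subsubsection{The late-time amplitudes}

We now take data as in Lemma~\ref{decay}. For other data in ${\cal B}$ one first shifts the origin of time, which changes neither $Z$ nor the sign of $\nu$.

Since $\|K-I\|_{C^4}$ is integrable in time, (\ref{e1}) and (\ref{e4}) give in turn
\[
E=O(\varepsilon e^{-t}),\qquad\chi=O(\varepsilon^2e^{-t}),\qquad\omega=O(\varepsilon e^{-t})
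\]
in $C^3$. They also give $e^{3t}\rho\to\rho_\infty=\rho(0)\exp[-\int_0^\infty(\theta-3)\,dt]$.

It follows that ${}^{(3)}\!R_{ab}=O(\varepsilon^2e^{-2t})$ in $C^2$. The tracefree part of (\ref{e3}) then shows that the shear is $O(\varepsilon e^{-2t})$. Thus (\ref{ham}) gives
\[
\theta=3h+O(\varepsilon e^{-2t}),\qquad 3h^2:=V+\tfrac12G(\pi,\pi),\quad h>0.
\]
Inserting this into (\ref{e2}), we find that $y=(\phi,\pi)$ obeys
\begin{equation}\label{ode}
\dot y=X(y)+r,\qquad\|r\|_{C^1}\le C\varepsilon^2e^{-2t},
\end{equation}
where $X(y)=\big(\pi,\,-3h\pi-\Gamma(\pi,\pi)-G^{-1}V'\big)$. The same steps show that all higher spatial and parameter derivatives of $r$ are $O(e^{-2t})$.

Sternberg's theorem \cite{Sternberg} concerns a zero of a smooth vector field at which all eigenvalues have negative real part and none is a sum of two or more eigenvalues. It states that a smooth change of coordinates, tangent to the identity, makes the field linear near that zero. By (H1) and (H2) it applies to $X$. We decrease $\varepsilon_0$ so that $y$ stays in this chart.

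We obtain coordinates $\xi_j,\tilde\xi_j$ in which $X$ has eigenvalues $-\Delta_j$ and $\Delta_j-3$. Conjugate eigenvalues have conjugate coordinates, so $\tilde\xi_j=\bar\xi_j$ for heavy modes. Writing $\phi=\sum\phi_jv_j$ and $\pi=\sum\pi_jv_j$, we have up to quadratic terms
\begin{equation}\label{lin}
\phi_j=\xi_j+\tilde\xi_j,\qquad\pi_j=-\Delta_j\xi_j-(3-\Delta_j)\tilde\xi_j .
\end{equation}

By (\ref{ode}), $\dot\xi_j=-\Delta_j\xi_j+d\xi_j(r)$. Since $\re\Delta_j\le3/2<2$, we may define
\begin{equation}\label{amp}
A_j=\lim_{t\to\infty}e^{\Delta_jt}\xi_j=\xi_j(0)+\int_0^\infty e^{\Delta_jt}\,d\xi_j(r)\,dt .
\end{equation}
The integral converges uniformly. So $A_j$ is smooth in $x$ and in any parameters, and it depends continuously on the data as an element of $C^1(\Sigma)$. Moreover
\begin{equation}\label{amp0}
A_j=\frac{(3-\Delta_j)\phi_j+\pi_j}{3-2\Delta_j}\bigg|_{t=0}+O(\varepsilon^2)\qquad\text{in }C^1 .
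\end{equation}

We also have $\xi_j=A_je^{-\Delta_jt}+O(e^{-2t})$. For light modes, $\tilde\xi_j=O(e^{-\lambda t})$ with some $\lambda>3/2$. Both estimates hold with one derivative in $t$ or $x$. Put $z_j=\ell\xi_j$ and $\tilde z_j=\ell\tilde\xi_j$. Then
\begin{equation}\label{z}
z_j=e^{-\Delta_jt}\big(-\Delta_jA_j+nA_j\big)+O(e^{-2t}).
\end{equation}
The derivative $nA_j$ is $O(e^{-t})$, because $n$ is a unit combination of the $E_a$.

The chain rule and (\ref{lin}) give
\[
G(\ell\phi,\ell\phi)=\sum_j\eta_j(z_j+\tilde z_j)^2+o(1)\big(|z|^2+|\tilde z|^2\big).
\]
Let $D=\re\Delta_{k+1}$ if there is a dangerous mode, and $D=3/2$ otherwise. Let $z_S=(z_1,\dots,z_k)$. All other components of $(z,\tilde z)$ are $O(e^{-Dt})$, and those whose modes do not appear in (\ref{Q}) are $o(e^{-Dt})$. The $\tilde z_j$ of light modes are $o(e^{-Dt})$ as well. Adding the dust, we arrive at
\begin{equation}\label{master}
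T(\ell,\ell)=\big(1+o(1)\big)|z_S|^2+e^{-2Dt}\big(Q(t,x)+o(1)\big).
\end{equation}
The error terms tend to zero as $t\to\infty$, uniformly in $x$ and $n$ and locally uniformly in the data. The same formula holds for $G(\ell\phi,\ell\phi)$ with $\rho_\infty$ deleted from $Q$.

For the statements about generic data we must vary the amplitudes without breaking the constraints.

\begin{lemma}\label{family}
Every datum in ${\cal B}$ is the member $c=0$ of a smooth family in ${\cal B}$, with $c$ near $0$ in $\mathbb R^N$, such that for each $x$ the map
\[
c\mapsto\big(A_j(x;c)\big)_{j\ {\rm light}}
\]
is a submersion. A conjugate pair counts here as one complex number. If the datum is flat FRW, so is the family.
\end{lemma}

\begin{proof}
Evolve until $\|U\|_{H^s}\le\varepsilon$, with $\varepsilon$ as small as we need. On that slice keep $g$ and $\phi$ fixed and replace
\[
\pi\to\pi+G^{-1}(\phi)\,c,\qquad K\to K-\tfrac12(c_A\phi^A)\,g .
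\]
This deformation is suggested by the Hamilton-Jacobi form of the momentum constraint \cite{SB}. Both sides of (\ref{mom}) change by $c_A\chi^A_a$, so that constraint still holds. Define $\rho$ by (\ref{ham}). Its change is a smooth function of $(U,c)$ that vanishes at $c=0$.

Put $c_A=\varepsilon\sin\vartheta_A$ with $\vartheta\in\mathbb T^N$. This family has norm $O(\varepsilon)$ in $H^s(\Sigma\times\mathbb T^N)$, so Lemma~\ref{decay} and (\ref{amp0}) apply to it. Differentiating (\ref{amp0}) at $\vartheta=0$ gives
\[
\frac{\partial A_j}{\partial c}=\frac{1}{3-2\Delta_j}\frac{\partial\pi_j}{\partial c}+O(\varepsilon),
\]
uniformly in $x$. Since $\partial\pi/\partial c=G^{-1}$ is invertible, the map is a submersion for small $\varepsilon$ and $c$. For small $c$ we also have $\rho>0$, and we can evolve back to the original time.
\end{proof}

\subsubsection{Proof of Theorem \ref{main}}

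(i) By compactness there is $\lambda_0>0$ such that at each $x$ either $\max_{j\le k}|A_j(x)|>\lambda_0$ or $\nu(x)>\lambda_0$. This property persists for nearby data. At points of the first kind, (\ref{z}) bounds $|z_S|$ below by a fixed positive multiple of $e^{-\Delta_kt}$ at late times. Since $\Delta_k<D$ and $Q$ is bounded, the first term of (\ref{master}) dominates. At points of the second kind both terms are eventually nonnegative and the second is positive.

(ii) We find points $x(t)\to x_0$ and unit vectors $n$ at which $z_S=O(e^{-2t})$.

If $dA_S(x_0)$ has rank at most two, take $x(t)=x_0$ and let $n$ lie in its kernel. Then the bracket in (\ref{z}) vanishes for all $j\le k$.

Otherwise $k=3$ and $dA_S(x_0)$ is invertible. Take $n=E_1$. As $t\to\infty$, the map $x\mapsto(-\Delta_jA_j+E_1A_j)_{j\le3}$ converges in $C^1$ to a map with a nondegenerate zero at $x_0$. It therefore has a zero $x(t)\to x_0$.

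In both cases $D<2$ and (\ref{master}) give
\[
e^{2Dt}\,T(\ell,\ell)=Q(t,x_0)+o(1).
\]
The function $Q(\cdot,x_0)$ is almost periodic, so it approaches its infimum $\nu(x_0)<0$ along a sequence of times tending to infinity.

(iii) By Lemma~\ref{family} and the parametric transversality theorem, $0$ is a regular value of $A_S(\,\cdot\,;c)$ for almost every small $c$. For $k\ge4$ this means that $Z$ is empty, because $\dim\Sigma=3$. Emptiness of $Z$ is an open condition. For flat FRW data the amplitudes are constant, and Lemma~\ref{family} lets us make $A_1\ne0$.

(iv) Let ${\cal O}_+$ be the set of data with $Z$ empty. Let ${\cal O}_-$ be the set for which $Z$ contains a point where $dA_S$ is surjective and $A_{k+1}\ne0$. Both sets are open. By (i) the NEC holds at late times on ${\cal O}_+$, and by (ii) it fails on ${\cal O}_-$.

To see that the union is dense, take a datum outside the closure of ${\cal O}_+$. Choose a small $c$ for which $0$ is a regular value of $A_S$, and pick $x_0\in Z$. By Lemma~\ref{family}, a further small change of $c$ keeps $A_S(x_0)=0$ and makes $A_{k+1}(x_0)\ne0$. The resulting datum lies in ${\cal O}_-$.

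Finally, take any metric $g_0$ and any real field $\sum_jf_j(x)v_j$, and set
\[
g=\varepsilon^{-2}g_0,\qquad K=(1+\varepsilon)g,\qquad\phi=\varepsilon\sum_jf_jv_j,\qquad\pi=0 .
\]
These data satisfy (\ref{mom}), and (\ref{ham}) gives $\rho=6\varepsilon+O(\varepsilon^2)>0$. They have $U=O(\varepsilon)$. By (\ref{amp0}), $A_j/\varepsilon$ converges in $C^1$ to a nonzero multiple of $f_j$. For $1\le k\le3$, taking $f_1=1$ gives a datum in ${\cal O}_+$. Taking $(f_1,\dots,f_k)$ with a regular zero at which $f_{k+1}\ne0$ gives one in ${\cal O}_-$. \qed

\subsubsection{The NEC at all future times}

\begin{theorem}\label{all}
Assume (H1) and (H2), and let $\Sigma=\mathbb T^3$.
\begin{itemize}
\item[(a)] Start the flat $\Lambda$CDM solution $\phi=0$ at any epoch. All sufficiently close data obey the NEC everywhere for all $t\ge0$ if and only if there is no dangerous mode.
\item[(b)] If $G$ is negative definite and all modes are heavy, these nearby solutions have $w_{de}\le-1$ forever, with strict inequality wherever $d\phi\ne0$. For two such fields of equal mass, there is a nonempty open set of data for which the NEC and $w_{de}<-1$ both hold at every point for all $t\ge0$.
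\item[(c)] If $G$ is indefinite and $k\ge1$, there is a nonempty open set of data with $w_{de}<-1$ everywhere at $t=0$ and $w_{de}>-1$ everywhere at late times, for which the NEC holds for all $t\ge0$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose a solution satisfies the hypothesis of Theorem~\ref{main}(i) and has $T(\ell,\ell)>0$ for all $t\ge0$. Then so do all nearby solutions. This follows from that theorem for $t\ge t_0$, and from continuous dependence on $[0,t_0]$.

(a) Without a dangerous mode, $\Lambda$CDM has $\nu=\rho_\infty>0$, and the preceding remark applies. With one, Lemma~\ref{family} gives homogeneous data arbitrarily close to $\Lambda$CDM with $A_S=0$ and $A_{k+1}\ne0$. They violate the NEC by Theorem~\ref{main}(ii).

(b) The first claim follows from $\rho_{de}+p_{de}=G(\pi,\pi)+\frac13G(\chi_a,\chi_a)$. For the second, take flat FRW data with $U=O(\varepsilon)$ and $\rho(0)=\varepsilon$. By (\ref{amp0}) we can arrange $A_1=\varepsilon+O(\varepsilon^2)$ and $A_2=i\varepsilon+O(\varepsilon^2)$. Then $\rho_\infty=\varepsilon+O(\varepsilon^2)$ and
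\[
Q-\rho_\infty=-4\mu_1\varepsilon^2+O(\varepsilon^3)\quad\text{for all }t .
\]
So $\inf Q>0$ and $\sup(Q-\rho_\infty)<0$, and both inequalities persist for nearby data. By (\ref{master}), all these solutions have $T(\ell,\ell)>0$ and $G(\ell\phi,\ell\phi)<0$ after a common time. Take that time as the initial one.

(c) Take small flat FRW data with $\phi=0$, $G(\pi,\pi)<0$ and $\pi_1\ne0$. For small enough data $A_1\ne0$ by (\ref{amp0}), so $G(\pi,\pi)>0$ at late times. Let $t_1$ be the supremum of the times at which $G(\pi,\pi)<0$. Since $\rho>0$, the NEC is strict on $[t_1-\tau,\infty)$ for some $\tau>0$. Restart the solution at a time in this interval at which $G(\pi,\pi)<0$, and apply the opening remark. Nearby solutions have $Z$ empty, so $w_{de}>-1$ everywhere at late times by (\ref{master}).
\end{proof}

Consider now the two-field model of \cite{QCZ}, with $G={\rm diag}(1,-1)$ and $V=V_1(\phi^1)+V_2(\phi^2)$. At the attractor let $m_q^2=V_1''$ and $m_p^2=-V_2''$ be the squared masses of the Quintessence and Phantom fields. For masses satisfying (H1) and (H2) there are three regimes.
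\begin{enumerate}
\item If $m_p>3H_*/2$, every solution close to $\Lambda$CDM obeys the NEC forever. The example of \cite{QCZ} with a quadratic $V_1$ and a Gaussian $V_2$ has a ghost far above this threshold.
\item If $m_q<m_p<3H_*/2$, generic FRW solutions obey the NEC at late times. A generic inhomogeneous solution does so if and only if the Quintessence amplitude has the same sign throughout space. Otherwise the NEC fails near the surfaces on which that amplitude vanishes.
\item If $m_p<\min(m_q,3H_*/2)$, generic solutions violate the NEC.
\end{enumerate}
In the second regime the violation need not be confined to special directions. If $\Delta_2<1+\Delta_1$, Eqs.~(\ref{z}) and (\ref{master}) show that at each point of $Z$ with $A_2\ne0$, every null vector violates the NEC at all late times.

\subsection{A single scalar with a modified DBI lagrangian}

The last model of \cite{QCZ}, introduced in \cite{DBI}, reads in our signature
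\begin{equation}
{\cal L}_{de}=-W(\varphi)\sqrt{Y},\qquad Y=1+\alpha\,\partial_\mu\varphi\,\partial^\mu\varphi-\beta\varphi\Box\varphi ,
\end{equation}
with $W>0$ and $\beta\ne0$. As usual for higher-derivative Quintom models \cite{LFZ}, it can be written with two fields. The lagrangian is the stationary value of $-\frac12(uY+W^2/u)$ over $u>0$. An integration by parts brings it to the form (\ref{lag}) for $(\varphi,u)$, with
\begin{equation}
G=\begin{pmatrix}(\alpha+\beta)u&\beta\varphi/2\\ \beta\varphi/2&0\end{pmatrix},\qquad V=\frac12\Big(u+\frac{W^2}{u}\Big).
\end{equation}
The de Sitter points have $W'(\varphi_*)=0$ and $u=W(\varphi_*)$. We call such a point regular if $\varphi_*\ne0$, so that $G$ is nondegenerate.

\begin{theorem}
If $\alpha+\beta>0$, every regular de Sitter point is linearly unstable. For any $\alpha$ and $\beta$, a regular de Sitter point satisfying (H1) and (H2) has $k=0$. For data in its set ${\cal B}$, at every $x$ with $A_1(x)\ne0$, one has $w_{de}<-1$ at arbitrarily late times. The NEC also fails there at arbitrarily late times, unless both modes are heavy.
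\end{theorem}

\begin{proof}
Put $B=\beta\varphi_*/2$. The Hessian of $V$ is ${\rm diag}(W'',1/W)$, so the squared masses solve
\begin{equation}
P(\mu)=B^2\mu^2+(\alpha+\beta)\mu-W''/W=0 .
\end{equation}
If $\alpha+\beta>0$, the sum of the roots is negative, so one root has $\re\mu<0$. From $\mu=\Delta(3-\Delta)$ we have $\re\mu=\re\Delta\,(3-\re\Delta)+(\im\Delta)^2$. Hence $\re\Delta<0$, and the mode grows.

Now assume (H1) and (H2). If the roots are nonreal, both are dangerous. If they are real, the eigenvector $v=(1,\mu BW)$ has $G(v,v)=WP'(\mu)$. The roots are then distinct, by diagonalizability, and the smaller one is the ghost. We label it $1$. In either case $k=0$.

If mode $1$ is light, $\nu(x)<0$ wherever $A_1(x)\ne0$. Equation (\ref{master}) then shows that $T(\ell,\ell)<0$ for all $n$ at arbitrarily late times, and so also $w_{de}<-1$.

If both modes are heavy, then
\[
e^{3t}(\rho_{de}+p_{de})=4(\re\zeta_2)^2-4(\re\zeta_1)^2+o(1).
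\]
The claim is immediate if $A_2(x)=0$. Otherwise note that mode $2$ has the higher frequency. Of any two consecutive zeros of $\re\zeta_2$, at least one therefore has $|\re\zeta_1|$ above a fixed positive constant. At those times the right-hand side is eventually negative.
\end{proof}

The sign $\alpha+\beta>0$ is the one imposed in \cite{QCZ}. The two potentials integrated numerically there have no regular de Sitter point, so the theorem does not conflict with those finite-time solutions.

\section{Conclusion}

The duration of a phantom phase does not decide whether the NEC holds. Near a generic de Sitter attractor the outcome is set by the mass spectrum and by the common zeros of the shielding amplitudes. Ghosts heavier than $3H_*/2$ dilute like dust, so the matter can compensate for them forever. A lighter ghost must be hidden by more slowly decaying ordinary fields. One of these is enough in FRW, while a generic solution in three spatial dimensions is protected only when there are at least four. In the DBI model the ghost is never hidden in this way.

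We have not treated rotating dust, resonant or vanishing masses, or fields that run away to infinity. The criterion also leaves undecided the borderline case $\min_Z\nu=0$, and some nongeneric data with $k\ge4$. All our statements are classical and do not address the quantum instability of ghosts \cite{CJM}.

\end{document}
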